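\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[bookmarks=false,colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\Ae}{A^{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ot}{\otimes}
\newcommand{\otA}{\otimes_{A}}
\newcommand{\id}{\mathsf{Id}}
\newcommand{\prim}{\mathsf{Prim}}
\newcommand{\Der}{\mathsf{Der}_{\K}}
\newcommand{\ALie}{\mathsf{AnchLie}_{A}}
\newcommand{\Bialgd}{\mathsf{Bialgd}_{A}}
\newcommand{\inn}{\langle s-t\rangle}

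\title[Two theorems on Connes-Moscovici bialgebroids]{On the adjunction and the Milnor-Moore theorem for Connes-Moscovici bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Connes-Moscovici bialgebroid; anchored Lie algebra; primitive elements; Milnor-Moore theorem}
\subjclass[2020]{16S30; 16T15; 16W25; 18A40}

\begin{document}

\begin{abstract}
We give short, elementary proofs of Saracco's adjunction between anchored Lie algebras and bialgebroids and of his characterization of the bialgebroids in the image of the left adjoint.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let a Lie algebra $L$ act by derivations on an algebra $A$, which need not be commutative. A construction due to Connes and Moscovici \cite{CM} and, in an isomorphic form, to Kadison \cite{Kad} (see \cite{PVO}) then produces a bialgebroid $\cB_L=A\odot U_\K(L)\odot A$ over $A$. In \cite{Sar}, Saracco showed that $\cB_L$ deserves to be called the enveloping bialgebroid of $L$. His main theorem \cite[Theorem 3.6]{Sar} says that $L\mapsto\cB_L$ is a faithful left adjoint of the functor of primitive elements. Its companion \cite[Theorem 4.14]{Sar} gives necessary and sufficient conditions for a bialgebroid to be of the form $\cB_L$. Together they are a non-commutative counterpart of the theorems of Cartier, Milnor and Moore for bialgebras \cite{Car,MM} and of Moerdijk and Mr\v{c}un for Lie-Rinehart algebras \cite{MoMr}.

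The adjunction is obtained in \cite{Sar} from two inductions along a Poincar\'e-Birkhoff-Witt (PBW) basis and from a universal property due to Panaite and Van Oystaeyen \cite[Theorem 3.2]{PVO}. The first induction reappears in the later treatment \cite{Sar2} of the ring-theoretic part. The characterization takes considerably more work. One shows that the associated graded bimodule commutes with the relevant tensor products and hence is a coring, proves a Heyneman-Radford theorem for bialgebroids, and checks that the graded coring of $\cB_L$ is strongly graded. The proof in \cite{MoMr}, over a commutative base, also passes through associated graded coalgebras, which it compares with a cofree one.

Here we prove both theorems, with no additional hypotheses, by direct arguments. For the adjunction we only compute with the generators of $\cB_L$, so that both inductions and the appeal to \cite{PVO} disappear. For the characterization we need neither graded corings nor any injectivity statement about tensor products. The hypotheses allow one to extend each coordinate function on $L$ to a bimodule map $f_i\colon\cB\to A$. The operator
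\[
(\id\otA f_i)\circ\Delta\colon\cB\to\cB
\]
then acts on ordered monomials as $\partial/\partial X_i$, up to terms of lower degree. Applied to a non-trivial linear relation among monomials, a suitable one of these operators yields a non-trivial relation of smaller degree. Therefore there are no relations. This also gives a criterion for $\cB\cong\cB_L$ which requires no knowledge of the whole space of primitives or of the graded components of $\cB$.

Several ingredients come from earlier work. Lemma \ref{lem:prim} adapts a computation of Moerdijk and Mr\v{c}un, whose adjunction \cite{MoMr} is also the model for arguing on generators. The description of $\cB_L$ in \S\ref{ssec:BL} amounts to the identification with a smash product in \cite[Theorem 2.8]{Sar2}, and the universal property of such smash products goes back to Jacobson \cite[\S V.6]{Jac}. Proposition \ref{prop:primBL} is proved in the manner of Friedrichs' criterion \cite[\S V.4]{Jac}. The use of the counit in connection with condition \ref{cm4} is taken from the proof of \cite[Theorem 4.13]{Sar}. Lowering degrees by means of the coproduct is classical over a field \cite{Car,MM}, and operators of the form $(\id\ot f)\circ\Delta$ are a standard tool for Nichols algebras \cite[\S2]{AS}. Our contribution is to observe that these operators are available on $\cB$ itself, over any base algebra, and that they replace the graded theory altogether.

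Section \ref{sec:prelim} contains the definitions. The universal property of $\cB_L$ as a ring is proved in Section \ref{sec:ring}, and the adjunction in Section \ref{sec:adj} (Theorem \ref{thm:main}). In Section \ref{sec:MM} we compute the primitives of $\cB_L$ (\S\ref{ssec:primBL}), carry out the differentiation argument (\S\ref{ssec:indep}) and deduce the characterization (Theorem \ref{thm:MM}). Statement numbers and descriptions of proofs in \cite{Sar,Sar2} refer to the arXiv versions.

\subsection*{Notation}

Throughout, $\K$ is a field of characteristic $0$, $\ot$ means $\ot_\K$, and algebras and their morphisms are unital. We fix a non-zero $\K$-algebra $A$ and put $\Ae=A\ot A^{o}$. Left $\Ae$-modules and $A$-bimodules are identified.

An \emph{$\Ae$-ring} is an algebra $\cR$ with an algebra map $\eta\colon\Ae\to\cR$, and a morphism of $\Ae$-rings is an algebra map commuting with $\eta$. We write $s(a)=\eta(a\ot1^{o})$ and $t(a)=\eta(1\ot a^{o})$. We always regard $\cR$ as a left $\Ae$-module by left multiplication. Thus $t(a)\xi\otA\zeta=\xi\otA s(a)\zeta$ in $\cR\otA\cR$.

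\section{Preliminaries}\label{sec:prelim}

Apart from the fact that the Connes-Moscovici formulas define a bialgebroid, which the statements presuppose, we quote only two results. One is the PBW theorem for Lie algebras over $\K$. The other is the description of adjunctions by universal arrows. Each is stated where it first occurs.

\subsection{$A$-bialgebroids}

For an $\Ae$-ring $\cB$, the Takeuchi product
\[
\cB\times_A\cB=\Big\{\sum_j\xi_j\otA\zeta_j \ \Big|\ \sum_j\xi_jt(a)\otA\zeta_j=\sum_j\xi_j\otA\zeta_js(a)\text{ for all }a\in A\Big\}
\]
is an algebra under factorwise multiplication. If $\Phi$ is a morphism of $\Ae$-rings, then $\Phi\otA\Phi$ restricts to an algebra map between the Takeuchi products.

\begin{definition}
A (left) \emph{$A$-bialgebroid} is an $\Ae$-ring $\cB$ with bimodule maps $\Delta\colon\cB\to\cB\otA\cB$, $\xi\mapsto\sum\xi_{(1)}\otA\xi_{(2)}$, and $\varepsilon\colon\cB\to A$, such that $\Delta$ is coassociative and is an algebra map into $\cB\times_A\cB$, and such that for all $\xi,\zeta\in\cB$
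\begin{gather}
\sum s\big(\varepsilon(\xi_{(1)})\big)\xi_{(2)}=\xi=\sum t\big(\varepsilon(\xi_{(2)})\big)\xi_{(1)},\label{eq:counit}\\
\varepsilon(1)=1,\qquad
\varepsilon\big(\xi\,s(\varepsilon(\zeta))\big)=\varepsilon(\xi\zeta)=\varepsilon\big(\xi\,t(\varepsilon(\zeta))\big).\label{eq:char}
\end{gather}
The morphisms of the category $\Bialgd$ are the morphisms of $\Ae$-rings which commute with $\Delta$ and $\varepsilon$.
\end{definition}

Since $\Delta$ and $\varepsilon$ are unital bimodule maps, we have
\begin{equation}\label{eq:st}
\Delta(s(a))=s(a)\otA1,\qquad\Delta(t(a))=1\otA t(a),\qquad\varepsilon\big(s(a)t(b)\big)=ab.
\end{equation}
In particular $s$ is injective, and \eqref{eq:char} with $\zeta=s(a)$ gives $\varepsilon(\xi s(a))=\varepsilon(\xi t(a))$.

\subsection{Anchored Lie algebras and their bialgebroids}\label{ssec:BL}

An \emph{$A$-anchored Lie algebra} is a Lie algebra $L$ over $\K$ with a Lie algebra map $\omega\colon L\to\Der(A)$, its \emph{anchor}. With the Lie algebra maps commuting with the anchors, these form a category $\ALie$. We write $X\cdot a=\omega(X)(a)$ and
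\[
X\cdot(a\ot b^{o})=(X\cdot a)\ot b^{o}+a\ot(X\cdot b)^{o}.
\]

The action of $L$ makes $A$ a module algebra over $U=U_\K(L)$. The \emph{Connes-Moscovici bialgebroid} $\cB_L=A\odot U\odot A$ (see \cite{CM,PVO}) is the space $A\ot U\ot A$ with $\eta(a\ot b^{o})=a\ot1\ot b$ and
\begin{gather*}
(a\ot u\ot b)(a'\ot u'\ot b')=\sum a(u_{(1)}\cdot a')\ot u_{(2)}u'\ot(u_{(3)}\cdot b')b,\\
\Delta(a\ot u\ot b)=\sum(a\ot u_{(1)}\ot1)\otA(1\ot u_{(2)}\ot b),\qquad
\varepsilon(a\ot u\ot b)=\varepsilon_U(u)\,ab.
\end{gather*}

Let $(X_i)_{i\in I}$ be a family in an algebra, with $I$ totally ordered. For a finitely supported family $\alpha=(\alpha_i)_{i\in I}$ of non-negative integers, $X^\alpha=\prod_iX_i^{\alpha_i}$ denotes the \emph{ordered monomial}, of degree $|\alpha|=\sum_i\alpha_i$. We write $\binom{\alpha}{\beta}=\prod_i\binom{\alpha_i}{\beta_i}$, and $e_i$ is the multi-index of degree $1$ supported at $i$. The PBW theorem \cite[\S V.2]{Jac} states that if $(X_i)$ is a basis of $L$, then the $X^\alpha$ form a basis of $U$, and those of degree at most $n$ span all products of at most $n$ elements of $L$. In particular $L\subseteq U$.

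We identify $\Ae$ and $U$ with the subalgebras $A\ot1\ot A$ and $1\ot U\ot1$ of $\cB_L$. Then $a\ot u\ot b=(a\ot b^{o})u$, so multiplication $\Ae\ot U\to\cB_L$ is bijective and $\cB_L$ is generated as an algebra by $\Ae$ and $L$. For $X\in L$ and $r\in\Ae$, the defining formulas read
\begin{equation}\label{eq:BL}
Xr=rX+X\cdot r,\qquad\Delta(X)=X\otA1+1\otA X.
\end{equation}

\section{The universal property of $\cB_L$ as an $\Ae$-ring}\label{sec:ring}

To see that a linear map is multiplicative, it is enough to let the left factor run over a set of generators. This is all that the first universal property requires.

\begin{theorem}[{\cite[Theorem 2.9]{Sar}}]\label{thm:ring}
Let $L$ be an $A$-anchored Lie algebra, $\cR$ an $\Ae$-ring and $\phi\colon L\to\cR$ a Lie algebra map such that
\begin{equation}\label{eq:comm}
[\phi(X),\eta(r)]=\eta(X\cdot r)\qquad\text{for all }X\in L,\ r\in\Ae.
\end{equation}
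Then $\phi$ extends uniquely to a morphism of $\Ae$-rings $\Phi\colon\cB_L\to\cR$. If $\phi'\colon U\to\cR$ is the algebra map extending $\phi$, then
\begin{equation}\label{eq:Phi}
\Phi(ru)=\eta(r)\phi'(u)\qquad\text{for all }r\in\Ae,\ u\in U.
\end{equation}
\end{theorem}

\begin{proof}
Formula \eqref{eq:Phi} is forced, and it defines a unital, left $\Ae$-linear map. The elements $\xi$ such that $\Phi(\xi\zeta)=\Phi(\xi)\Phi(\zeta)$ for all $\zeta$ form a subalgebra containing $\Ae$. This subalgebra contains every $X\in L$, because
\[
\Phi(Xru)\overset{\eqref{eq:BL}}{=}\big(\eta(r)\phi(X)+\eta(X\cdot r)\big)\phi'(u)\overset{\eqref{eq:comm}}{=}\phi(X)\eta(r)\phi'(u)=\Phi(X)\Phi(ru).
\]
Hence it is all of $\cB_L$.
\end{proof}

\section{The universal property of $\cB_L$ as an $A$-bialgebroid}\label{sec:adj}

We now show that primitive elements satisfy \eqref{eq:comm} automatically, and that the resulting map $\Phi$ respects $\Delta$ and $\varepsilon$.

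\subsection{Primitive elements}

For an $A$-bialgebroid $\cB$, put
\[
\prim(\cB)=\{X\in\cB\mid\Delta(X)=X\otA1+1\otA X\}.
\]
For $X\in\prim(\cB)$ and $a\in A$, put $\omega_\cB(X)(a)=\varepsilon(Xs(a))=\varepsilon(Xt(a))$.

\begin{lemma}\label{lem:prim}
The assignment $\cB\mapsto(\prim(\cB),\omega_\cB)$, with the commutator as bracket, is a functor $\bP\colon\Bialgd\to\ALie$. Moreover, for all $X\in\prim(\cB)$ and $r\in\Ae$,
\begin{equation}\label{eq:prim}
\varepsilon(X)=0\qquad\text{and}\qquad[X,\eta(r)]=\eta(X\cdot r).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:counit} we have $X=s(\varepsilon(X))+X$, so $\varepsilon(X)=0$. By \eqref{eq:st},
\[
\Delta(Xs(a))=Xs(a)\otA1+s(a)\otA X,\qquad\Delta(Xt(a))=X\otA t(a)+1\otA Xt(a).
\]
With $X\cdot a=\omega_\cB(X)(a)$, the two identities in \eqref{eq:counit} give, respectively,
\[
Xs(a)=s(X\cdot a)+s(a)X,\qquad Xt(a)=t(a)X+t(X\cdot a).
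\]
This proves \eqref{eq:prim}. The commutator of two primitives $X,Y$ is primitive, since the mixed terms of $\Delta(XY)$ and $\Delta(YX)$ cancel. Through the injective algebra map $s$, the operator $\omega_\cB(X)$ is the restriction of $[X,-]$ to $s(A)$. Hence it is a derivation and $\omega_\cB$ preserves brackets. Finally, morphisms of bialgebroids preserve primitives and anchors because they commute with $\Delta$, $s$ and $\varepsilon$.
\end{proof}

\subsection{The adjunction}

\begin{theorem}[{\cite[Proposition 3.4 and Theorem 3.6]{Sar}}]\label{thm:main}
Every morphism $\phi\colon L\to\prim(\cB)$ in $\ALie$ extends uniquely to a morphism $\Phi\colon\cB_L\to\cB$ in $\Bialgd$, and $\Phi$ is given by \eqref{eq:Phi}. Consequently $L\mapsto\cB_L$ is a functor $\bB\colon\ALie\to\Bialgd$, left adjoint to $\bP$, with unit and counit
\begin{align*}
\gamma_L&\colon L\to\prim(\cB_L), & X&\mapsto1\ot X\ot1,\\
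\epsilon_\cB&\colon\cB_{\prim(\cB)}\to\cB, & a\ot u\ot b&\mapsto s(a)t(b)\vartheta_\cB(u),
\end{align*}
where $\vartheta_\cB\colon U_\K(\prim(\cB))\to\cB$ is the algebra map extending the inclusion. Each $\gamma_L$ is injective and $\bB$ is faithful.
\end{theorem}

\begin{proof}
By \eqref{eq:prim} and Theorem \ref{thm:ring}, $\phi$ extends uniquely to a morphism of $\Ae$-rings $\Phi$. The maps $\Delta\circ\Phi$ and $(\Phi\otA\Phi)\circ\Delta$ are algebra maps $\cB_L\to\cB\times_A\cB$. They agree on $\Ae$ by \eqref{eq:st}, and on $L$ because $X$ and $\phi(X)$ are primitive. Hence they are equal. The maps $\varepsilon\circ\Phi$ and $\varepsilon$ agree on $\Ae$ by \eqref{eq:st}. Both vanish on $\cB_LL$, since $\varepsilon(\xi Y)=\varepsilon\big(\xi s(\varepsilon(Y))\big)=0$ whenever $Y$ is primitive. As $\cB_L=\Ae+\cB_LL$, they are equal too. This proves the first assertion.

Comparing \eqref{eq:BL} with \eqref{eq:prim} for $r=a\ot1^{o}$ shows that $\gamma_L$ is a morphism in $\ALie$. The first assertion says that it is a universal arrow from $L$ to $\bP$. A choice of such an arrow for each $L$ determines a left adjoint $\bB$ with unit $\gamma$, whose counit at $\cB$ is the extension of the identity of $\bP(\cB)$ \cite[IV.1, Theorem 2]{ML}. By \eqref{eq:Phi}, this extension is $\epsilon_\cB$. The map $\gamma_L$ is injective because $L\subseteq U$ and $A\neq0$. For $g\colon L\to L'$, the identity $\bP\bB(g)\circ\gamma_L=\gamma_{L'}\circ g$ therefore recovers $g$ from $\bB(g)$.
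\end{proof}

\section{Recognizing the bialgebroids $A\odot U_\K(L)\odot A$}\label{sec:MM}

Both directions of the characterization come from the binomial formula. If $(X_i)_{i\in I}$ is a totally ordered family of primitives in an $A$-bialgebroid $\cB$, then
\begin{equation}\label{eq:binom}
\Delta(X^\alpha)=\sum_{\beta\leq\alpha}\binom{\alpha}{\beta}X^{\alpha-\beta}\otA X^\beta.
\end{equation}
Indeed, since $\Delta$ is multiplicative, $\Delta(X^\alpha)$ is the image in $\cB\otA\cB$ of the ordered product $\prod_i(X_i\ot1+1\ot X_i)^{\alpha_i}$ computed in $\cB\ot\cB$.

\subsection{The primitive elements of $\cB_L$}\label{ssec:primBL}

In any $A$-bialgebroid, the subspace
\[
\inn=\{s(a)-t(a)\mid a\in A\}
\]
consists of primitives, by \eqref{eq:st} and $t(a)\otA1=1\otA s(a)$. It is a Lie ideal of $\prim(\cB)$ by \eqref{eq:prim}.

\begin{proposition}[{\cite[Corollary 4.4]{Sar}}]\label{prop:primBL}
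We have $\prim(\cB_L)=L\oplus\inn$.
\end{proposition}

\begin{proof}
The sum is direct, since $L\cap\Ae=0$, and it consists of primitives. Conversely, fix an ordered basis $(X_i)$ of $L$ and let $\xi=\sum_\alpha r_\alpha X^\alpha$ be primitive, with $r_\alpha\in A\ot A$. For $r=\sum a\ot b$ write $\hat r=\sum a\ot1\ot b$. We have $\cB_L\otA\cB_L\cong A\ot U\ot A\ot U\ot A$. By \eqref{eq:binom}, comparing the coefficients of $X^\alpha\ot X^\beta$ in $\Delta(\xi)=\xi\otA1+1\otA\xi$ gives
\[
\binom{\alpha+\beta}{\beta}\,\hat r_{\alpha+\beta}=\delta_{\beta,0}\;r_\alpha\ot1+\delta_{\alpha,0}\;1\ot r_\beta\qquad\text{in }A\ot A\ot A.
\]
Choose a linear form $\lambda$ on $A$ with $\lambda(1)=1$.
\begin{itemize}[leftmargin=0.7cm]
\item The cases with $\alpha\neq0$ and $\beta\neq0$ give $r_\mu=0$ for all $|\mu|\geq2$.
\item The cases $(e_i,0)$ and $(0,e_i)$ give $r_{e_i}\ot1=1\ot r_{e_i}$. Applying $\lambda$ to the last factor, or to the first, we find $r_{e_i}\in(1\ot A)\cap(A\ot1)=\K(1\ot1)$.
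\item In the case $(0,0)$, applying $\lambda$ to the middle factor gives $r_0=c\ot1+1\ot d$ for some $c,d\in A$. Moreover $c+d=\varepsilon(\xi)=0$.
\end{itemize}
Thus $\xi\in s(c)-t(c)+L$.
\end{proof}

\subsection{Differentiating a relation}\label{ssec:indep}

The next proposition takes the place of the graded corings and of the Heyneman-Radford theorem.

\begin{proposition}\label{prop:indep}
Let $\cB$ be an $A$-bialgebroid with $\eta$ injective, and let $(X_i)_{i\in I}$ be a totally ordered family of primitives. Suppose that there are bimodule maps $f_i\colon\cB\to A$ such that
\begin{equation}\label{eq:dual}
f_i(1)=0\qquad\text{and}\qquad f_i(X_j)=\delta_{i,j}\qquad\text{for all }i,j\in I.
\end{equation}
Then the ordered monomials $X^\alpha$ are left linearly independent over $\Ae$.
\end{proposition}

\begin{proof}
The map $D_i=(\id\otA f_i)\circ\Delta\colon\cB\to\cB\otA A\cong\cB$ is a composite of bimodule maps, so it is left $\Ae$-linear. By \eqref{eq:binom} and \eqref{eq:dual},
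\begin{equation}\label{eq:D}
D_i(X^\alpha)=\alpha_iX^{\alpha-e_i}+\sum_{\beta\leq\alpha,\ |\beta|\geq2}\binom{\alpha}{\beta}\,t\big(f_i(X^\beta)\big)X^{\alpha-\beta},
\end{equation}
where the first term is absent if $\alpha_i=0$.

Suppose that there is a non-trivial relation $\sum_{|\alpha|\leq n}\eta(r_\alpha)X^\alpha=0$, and take one with $n$ minimal. Then $r_\mu\neq0$ for some $\mu$ of degree $n$, and $n\geq1$ because $\eta$ is injective. Choose $i$ with $\mu_i>0$ and apply $D_i$. By \eqref{eq:D} we obtain a relation among monomials of degree at most $n-1$, to which the terms with $|\beta|\geq2$ contribute only in degrees at most $n-2$. The coefficient of $X^{\mu-e_i}$ is therefore $\mu_ir_\mu$, which is non-zero in characteristic $0$. This contradicts the minimality of $n$.
\end{proof}

\subsection{The Milnor-Moore theorem}

We recall the terminology of \cite[\S4.2]{Sar}.

\begin{definition}
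For an $A$-bialgebroid $\cB$ and $n\geq0$, let $F_n$ be the span of the products $\eta(r_0)Y_1\eta(r_1)\cdots Y_k\eta(r_k)$ with $0\leq k\leq n$, $r_j\in\Ae$ and $Y_j\in\prim(\cB)$. Put $F_{-1}=0$. We call $\cB$ \emph{primitively generated} if $\cB=\bigcup_nF_n$, and \emph{graded projective} if moreover every $F_n/F_{n-1}$ is a projective left $\Ae$-module.
\end{definition}

Suppose that $\prim(\cB)=L+\inn$ for a subspace $L$. Since $\inn\subseteq\eta(\Ae)$, the $Y_j$ above may be taken in $L$. Moving the factors $\eta(r_j)$ to the left by \eqref{eq:prim}, we get
\begin{equation}\label{eq:F}
F_n=\eta(\Ae)+\Ae\cdot L+\dots+\Ae\cdot L^n,
\end{equation}
where $L^k$ is the span of the products of $k$ elements of $L$.

In the next theorem, the equivalence of \ref{it:a} and \ref{it:b} is \cite[Theorem 4.14]{Sar}. Condition \ref{it:c} is the additional criterion announced in the Introduction.

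\begin{theorem}\label{thm:MM}
For an $A$-bialgebroid $\cB$ and an $A$-anchored Lie algebra $L$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=0.9cm]
\item\label{it:a} $\cB\cong A\odot U_\K(L)\odot A$ as $A$-bialgebroids.
\item\label{it:b} $L$ embeds in $\prim(\cB)$, as an $A$-anchored Lie algebra, in such a way that
\begin{enumerate}[label=\textup{(CM\arabic*)},ref=\textup{(CM\arabic*)},leftmargin=1.5cm]
\item\label{cm1} $\prim(\cB)$ is the semi-direct product of the subalgebra $L$ and the ideal $\inn$, that is, $\prim(\cB)=L\oplus\inn$;
\item\label{cm2} $\cB$ is primitively generated and graded projective;
\item\label{cm3} either $L=0$ and $\eta$ is injective, or $L\neq0$ and the left $\Ae$-module $\Ae\cdot L$ is free on a $\K$-basis of $L$;
\item\label{cm4} $\Ae\cdot\inn\cap\Ae\cdot L=0$.
\end{enumerate}
\item\label{it:c} The map $\eta$ is injective, and $L$ embeds in $\prim(\cB)$, as an $A$-anchored Lie algebra, in such a way that $\eta(\Ae)$ and $L$ generate the algebra $\cB$ and some basis $(X_i)$ of $L$ admits bimodule maps $f_i\colon\cB\to A$ satisfying \eqref{eq:dual}.
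\end{enumerate}
\end{theorem}

\begin{proof}
\ref{it:a}$\Rightarrow$\ref{it:b}. We may assume that $\cB=\cB_L$. Condition \ref{cm1} is Proposition \ref{prop:primBL}. By the PBW theorem, $\cB_L$ is a free left $\Ae$-module on the $X^\alpha$. By \eqref{eq:F}, $F_n$ is the submodule generated by those of degree at most $n$. This gives \ref{cm2} and \ref{cm3}. It also gives \ref{cm4}, because $\Ae\cdot\inn\subseteq\Ae\cdot1$.

\ref{it:b}$\Rightarrow$\ref{it:c}. By \eqref{eq:F} and \ref{cm2}, $\eta(\Ae)$ and $L$ generate $\cB$. A non-zero free module is faithful, so $\eta$ is injective in both cases of \ref{cm3}.

We claim that the sum $F_1=\eta(\Ae)+\Ae\cdot L$ is direct. If $\xi=\sum_js(a_j)t(b_j)$ lies in $\Ae\cdot L$, then $\sum_ja_jb_j=\varepsilon(\xi)=0$. Therefore
\[
\xi=\sum_js(a_j)\big(t(b_j)-s(b_j)\big)\in\Ae\cdot\inn,
\]
and $\xi=0$ by \ref{cm4}.

Hence $F_1$ is free on $1$ together with the basis $(X_i)$ given by \ref{cm3}, and \eqref{eq:dual} defines bimodule maps $f_i\colon F_1\to A$. Each $F_n$ is a direct summand of $F_{n+1}$, because the quotient is projective. So $f_i$ extends successively to $F_2,F_3,\dots$, and thus to their union $\cB$.

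\ref{it:c}$\Rightarrow$\ref{it:a}. Order the basis $(X_i)$. By Theorem \ref{thm:main}, the embedding of $L$ extends to a morphism of $A$-bialgebroids
\[
\Phi\colon\cB_L\to\cB,\qquad\sum_\alpha r_\alpha X^\alpha\mapsto\sum_\alpha\eta(r_\alpha)X^\alpha.
\]
It is surjective because $\eta(\Ae)$ and $L$ generate $\cB$, and it is injective by Proposition \ref{prop:indep}.
\end{proof}

\subsection{Final remarks}

\begin{remark}
In \cite{Sar}, condition \ref{cm1} is written $\prim(\cB)\cong L\ltimes_\delta\inn$. The isomorphism meant there, and used in the proof, is the sum map $(X,Y)\mapsto X+Y$, as in our formulation. An abstract isomorphism would not suffice. For instance, take $A=\K[x]$ and $\cB=\cB_{\K y}=\Ae[y]$, where $y$ has zero anchor. Then $\prim(\cB)$ and $\inn$ are both abelian, of countably infinite dimension and with zero anchor, so they are isomorphic. The choice $L=0$ satisfies \ref{cm2}--\ref{cm4}, and yet $\cB\not\cong\cB_0=\Ae$.
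\end{remark}

\begin{remark}
If $A$ is commutative, then $\inn$ has zero anchor, and a subalgebra $L$ as in \ref{cm1} is isomorphic to $\prim(\cB)/\inn$ in $\ALie$. Theorem \ref{thm:MM} then specializes to \cite[Theorem 4.17]{Sar}.
\end{remark}

\begin{remark}
Graded projectivity was used only to extend the maps $f_i$ from $F_1$ to $\cB$. In \ref{cm2} it may therefore be replaced by the weaker requirement that $F_1$ be a direct summand of the bimodule $\cB$, or merely that every bimodule map $F_1\to A$ extend to $\cB$.
\end{remark}

\end{document}
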